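# A trace proof of Park's theorem on skeins and BPS $q$-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that the Melvin–Morton–Rozansky expansion of a knot persists in the presence of a coloured link. For a nice knot he showed that it resums to a homomorphism from the skein module of the complement to integral two-variable series. We derive both statements from one identity for a trace on the Weyl algebra. The proof counts no walks or cycles, and it assumes neither Rozansky's theorem nor the case of the empty link.

## 1. Introduction

Let $K\subset S^3$ be a $0$-framed knot with symmetric Alexander polynomial $\Delta$, normalised by $\Delta(1)=1$. Let $L\subset S^3\setminus K$ be a framed link. Each component $C$ of $L$ is coloured by the $m_C$-dimensional irreducible module $V_{m_C}$ of $U_q(\mathfrak{sl}_2)$, and has linking number $\ell_C$ with $K$. Write $J_L(n)$ for the coloured Jones polynomial of $K\sqcup L$ with $K$ coloured by $V_n$. Put
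$$q=e^\hbar,\quad \delta=x^{1/2}-x^{-1/2},\quad \chi_m(x)=\frac{x^{m/2}-x^{-m/2}}{\delta},\quad [n]=\chi_n(q),\quad \eta=\tfrac12\sum_C(m_C-1)\ell_C .$$

**Theorem** (Park [P1, Theorems A and B]).

**(A)** *There are $P_d\in x^\eta\,\mathbb Q[x^{\pm1}]$, with $P_0=\prod_C\chi_{m_C}(x^{\ell_C})$, such that*
$$Z_L(x,\hbar)=\sum_{d\ge0}\frac{P_d(x)}{\Delta(x)^{2d+1}}\,\hbar^d\qquad\text{satisfies}\qquad Z_L(e^{n\hbar},\hbar)=\frac{J_L(n)}{[n]}\quad\text{for all }n\ge1 .$$

**(B)** *Let $K$ be nice (see §2), and expand $Z_L$ as a Laurent series in $x^{1/2}$. Then each coefficient is the $\hbar$-expansion of a unique element of $\mathbb Z[q^{\pm1/4}]$. Let $\widehat Z_L$ be $\delta$ times the resulting series. Then $L\mapsto\widehat Z_L$ defines a $\mathbb Z[q^{\pm1/4}]$-linear map*
$$\widehat Z:\mathrm{Sk}_q^{\mathrm{SL}_2}(S^3\setminus K)\longrightarrow\mathbb Z[q^{\pm1/4}]((x^{1/2})).$$

### Previous work

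For $L=\emptyset$, part (A) is the theorem of Melvin–Morton, Bar-Natan–Garoufalidis and Rozansky [MM, BG, Ro]. Part (B) for $L=\emptyset$ is Park's result [P2] on a conjecture of Gukov and Manolescu [GM].

The only proof I know for general $L$ is that of [P1], which builds on [Ro, LW, P2]. It has three stages.

1. It introduces three parameters per crossing, and two families of differential operators in them.
2. It evaluates the parametrised state sum through a bijection between decorated states and primitive multi-cycle-paths.
3. It compares the ordinary and inverted sums by expanding determinants and cofactors over simple multi-cycle-paths. These are matched by a second bijection, which extends the case analysis and sign count of [P2].

Later work extends the case $L=\emptyset$ from knots $K$ to links [PS], and identifies the series with a count of flow loops for braid-homogeneous knots [P3]. To my knowledge, neither gives another proof of the theorem.

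### What is new

We write every state sum, inverted or not, as $\sum_d\hbar^d\tau(D_d)$. Here $\tau$ is a trace on the Weyl algebra, and the operators $D_d$ do not depend on the inversion. Moving one variable around the trace gives a recursion, equation (5), which does not depend on the inversion either. This recursion yields:

- rationality, with the exponent $2d+1$;
- agreement of the ordinary and inverted sums;
- convergence in the presence of $L$.

Stages 2 and 3 are thus replaced by the half-page Lemma 1. The parameters of stage 1 are not needed. The link $L$ only inserts letters $z$ and $\partial$ into the trace.

Several ideas are borrowed. Inverted state sums are Park's. Treating the $R$-matrix as a perturbed linear substitution, with the degree bound used in Lemma 2, is due to Rozansky [Ro]. Bar-Natan and van der Veen [BV] use the Weyl algebra for perturbed Alexander invariants. Lemma 1(a) is an effective form of the known uniqueness of twisted traces on the Weyl algebra (cf. [AFLS]). Without inversion, Lemma 1(b) is MacMahon's master theorem.

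The proof quotes three standard facts.

- **(F1)** The Reshetikhin–Turaev state sum for $J_L(n)/[n]$, recalled in §2.
- **(F2)** Each $\hbar$-coefficient of $J_L(n)/[n]$ is an even polynomial in $n$. Indeed, a $(1,1)$-tangle acts on all $V_n$ through one central element of $U_\hbar(\mathfrak{sl}_2)\cong U(\mathfrak{sl}_2)[[\hbar]]$, and the Casimir acts by a multiple of $n^2-1$ [Oh, Ka].
- **(F3)** The abelianised Fox matrix of the Wirtinger presentation of a long knot, with one generator deleted, has determinant $\pm x^e\Delta(x)$ for some $e\in\mathbb Z$ [CF].

The theorem is proved in §§2–5. Section 6 is a supplement on the surgery statement [P1, Theorem C]. The modularity example [P1, Theorem D] is not treated.

## 2. The state sum

Draw $K\sqcup L$ as a $(1,1)$-tangle with $K$ open, $L$ blackboard framed, and both strands pointing upwards at each crossing. The crossings cut the diagram into *edges*. The self-crossings of $K$ alone cut $K$ into *arcs* $0,1,\dots,N$, numbered along $K$.

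An *inversion datum* $\sigma$ gives each arc a sign, so that each self-crossing of $K$ is of one of two types.

- **Straight:** each of the two strands keeps its sign.
- **Turning:** the incoming over-arc and the outgoing under-arc are negative, and the other two arcs are positive.

These are the five patterns of [OSSS, §2.1]. The other three patterns with an even number of minus signs admit no state of nonzero weight. The two ends of $K$ have the same sign.

A *state* assigns an integer *spin* to each edge, subject to the following rules.

- Spins are $\ge0$ on positive arcs, $<0$ on negative arcs, and in $\{0,\dots,m_C-1\}$ on $C$.
- Both ends of $K$ have spin $0$ if they are positive, and $-1$ if they are negative.
- At each crossing, if the spin changes from $i$ to $i'$ on the over-strand and from $j$ to $j'$ on the under-strand, then $k:=i-i'=j'-j$.

Attach the variable $x$ to $K$ and the variable $q^{m_C}$ to $C$. A positive crossing with variable $X$ on the over-strand and $Y$ on the under-strand has weight
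$$\kappa\,X^{-j-\frac{2k+1}4}\,Y^{\frac{2k-1}4}\,q^{(i'+\frac12)(j+\frac12)}\begin{bmatrix}i\\ i'\end{bmatrix}_q\ \prod_{l=j+1}^{j'}(1-q^lY^{-1}).\tag{1}$$
Here $\kappa$ is $q^{1/4}$, $x^{m_C/4}$ or $q^{m_Cm_{C'}/4}$ for a crossing of $K$ with $K$, of $K$ with $C$, or of $C$ with $C'$. For a negative crossing, invert $q$ and $x$. An extremum with variable $X$ and spin $i$ has weight $(Xq^{-2i-1})^{\pm1/4}$, with $+$ for clockwise. The weight $\mathrm{wt}$ of a state is the product of its local weights.

We use the convention $\prod_{a+1}^b=(\prod_{b+1}^a)^{-1}$ for $b<a$. The $q$-binomial is $\prod_{l=1}^r\frac{1-q^{i+1-l}}{1-q^l}\in\mathbb Z[q^{\pm1}]$ for any nonnegative $r\in\{i',k\}$, and it is $0$ if both are negative. Its value at $q=1$ is written $\binom{i}{i'}$. In a state, both binomials are nonzero exactly when $k\ge0$ or the crossing is turning.

Fact (F1) says the following. For $\sigma\equiv+$ and $x=q^n$, the weights of the states whose spins on $K$ are all less than $n$ sum to $J_L(n)/[n]$.

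The knot $K$ is **nice** if, for some diagram and some $\sigma$, the state sum for $L=\emptyset$ converges in $\mathbb Z[q^{\pm1/4}]((x^{-1/2}))$. This means that only finitely many states have $x$-degree above any given bound.

*Remark on conventions.* The crossing weights of [P1] are ours multiplied by $(X^{j+j'}Y^{-i-i'})^{\pm1/4}$, according to the sign of the crossing. These factors have product $1$ in every state. To see this, fix a component, and let $h$ be the mean of its Alexander numbers on the two sides of an edge. The exponent of its variable in the factor is $\frac12(\sum_{\rm in}-\sum_{\rm out})\,h\cdot\text{spin}$, and these exponents telescope.

## 3. A trace on the Weyl algebra

In §§3–4 the ends of $K$ are positive. Let $\Lambda=\mathbb Q[x^{\pm1},(1-x)^{-1}]$. Let $\mathcal W$ be the Weyl algebra over $\Lambda$ on $z_a,\partial_a$ for $0\le a\le N$. *Order* means degree in the $\partial_a$. The algebra $\mathcal W$ acts on
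$$M_\sigma=\bigotimes_a M_{\sigma_a},\qquad M_+=\Lambda[z],\qquad M_-=\Lambda[z^{\pm1}]/\Lambda[z].$$
A basis of $M_\sigma$ consists of the monomials $z^s$ with $s_a\ge0$ on positive arcs and $s_a<0$ on negative arcs. The algebra also acts on the module $\overline M_\sigma$ of infinite combinations of these monomials. We write $\langle s|T|s\rangle$ for the coefficient of $z^s$ in $Tz^s$.

At a self-crossing of $K$ of sign $\varepsilon$, put $\alpha=x^{-\varepsilon}$ and $\gamma=1-\alpha$. At $q=1$ its weight is $x^{-\varepsilon/2}$ times
$$\binom{i}{i'}\gamma^k\alpha^j.\tag{2}$$
This is the coefficient of $z^{i'}y^{j'}$ in the image of $z^iy^j$ under the substitution
$$z\mapsto z+\gamma y,\qquad y\mapsto\alpha y,$$
where $z$ and $y$ belong to the over- and under-strand. We expand in powers of $y/z$ at a straight crossing, and in powers of $z/y$ at a turning one.

The substitution is well defined on the modules $M_\pm$. At a straight crossing, $i\ge0$ forces $i'\ge0$, and $j\ge0$ forces $j'\ge0$. At a turning crossing, $i'\ge0$ always, and polynomials go to polynomials.

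Take the tensor product of these maps over all self-crossings. Put $z_N=0$ in the source, and use the vector $1$ for arc $0$ in the target. We obtain a map $G:M_\sigma\to\overline M_\sigma$ that preserves total degree. Since it is a substitution,
$$Gz_a=\sum_bB_{ab}\,z_b\,G.\tag{3}$$
The matrix $B$ has one block $\left(\begin{smallmatrix}1&\gamma\\0&\alpha\end{smallmatrix}\right)$ for each self-crossing, and zeros elsewhere. The rows of the block are the incoming (over, under) arcs, and its columns are the outgoing ones. **The matrix $B$ does not depend on $\sigma$.**

Introduce variables $t_0,\dots,t_N$. For $D\in\mathcal W$, put
$$\tau_\sigma(D)=\sum_s t^s\,\langle s|GD|s\rangle,\qquad A=(B_{ab}t_b)_{a,b},\qquad Q=\det(I-A).$$
We compute in the ring of power series over $\Lambda$ in the $t_a^{\sigma_a}$, with the $t_a$ inverted.

**Lemma 1.**

(a) *If $D$ has order at most $r$, then $Q^r\tau_\sigma(D)=\Pi_D\,\tau_\sigma(1)$ for a polynomial $\Pi_D\in\Lambda[t]$ independent of $\sigma$.*

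(b) *$Q\,\tau_\sigma(1)$ is a sign $\omega_\sigma=\pm1$, and $\omega_+=1$.*

*Proof.* Write $\tau=\tau_\sigma$. Applying (3) and shifting the summation index $s_b$ by one gives
$$\tau(z_aD)=\sum_bA_{ab}\,\tau(Dz_b).\tag{4}$$
Subtract this from $\tau(Dz_a)$ and apply Cramer's rule:
$$\boxed{\,Q\,\tau(Dz_b)=\sum_a\operatorname{adj}(I-A)_{ba}\;\tau([D,z_a]).\,}\tag{5}$$

(a) It suffices to treat monomials $\partial^\nu z^\mu$. Since $G$ preserves degree, the trace vanishes unless $|\mu|=|\nu|$. In that case the monomial is either $1$ or of the form $Dz_b$. Each $[D,z_a]$ has smaller order, so (5) proves the claim by induction.

(b) Let $\vartheta=t_b\,\partial/\partial t_b$, and take $D=\partial_b$ in (5). The operator $\partial_bz_b$ multiplies $z^s$ by $s_b+1$, so the left side is $Q\,(\vartheta+1)\tau(1)$. The variable $t_b$ occurs only in column $b$ of $A$, so
$$\operatorname{adj}(I-A)_{bb}=Q|_{t_b=0}=Q-\vartheta Q .$$
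Hence (5) reads $\vartheta(Q\tau(1))=0$. This holds for every $b$, so $Q\tau(1)$ equals its constant term.

Now $Q=\sum_S(-1)^{|S|}\det(B_{S,S})\prod_{a\in S}t_a$. The monomial $\prod_{a\in S}t_a^{-1}$ can occur in $\tau(1)$ only if $S$ is the set of negative arcs. For this $S$, the constant term is
$$(-1)^{|S|}\det(B_{S,S})\,\langle-\mathbf 1_S|G|-\mathbf 1_S\rangle .$$
Up to sign, both factors are products over the self-crossings, with the following contributions.

| negative arcs | none | over-strand | under-strand | all four | turning |
|---|---|---|---|---|---|
| minor of the block | $1$ | $1$ | $\alpha$ | $\alpha$ | $\gamma$ |
| value of (2) | $1$ | $1$ | $\alpha^{-1}$ | $\alpha^{-1}$ | $\gamma^{-1}$ |

So the constant term is $\pm1$, and it is $1$ when $S=\emptyset$. ∎

For a single kink with $Q=1-\gamma t$, part (b) is the familiar pair of expansions $\sum_{s\ge0}(\gamma t)^s$ and $-\sum_{s<0}(\gamma t)^s$ of $1/Q$.

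## 4. The state sum is a trace

Let $\lambda$ be a choice of spins on $L$ that obeys the rules for a state and has $k\ge0$ at every crossing involving $L$. There are finitely many such $\lambda$, and no other choice contributes.

Given $\lambda$, a state is determined by $s=(s_a)$, where $s_a$ is the spin at the start of arc $a$. Travelling along arc $a$, apply $z_a^k$ whenever $K$ passes under $L$, and $\partial_a^k/k!$ whenever it passes over $L$. Let $w_\lambda\in\mathcal W$ be the composite over all arcs, and let $r$ be its order. Since $L$ is closed, it gains as much spin as it loses. So $w_\lambda$ also contains exactly $r$ letters $z$.

By construction, $\langle s|Gw_\lambda|s\rangle$ vanishes unless $(\lambda,s)$ is a state. For a state, it is the product of the factors (2) and of the factors $\binom ik$ at the crossings of $K$ over $L$.

Call a series $\sum_df_d(s)\hbar^d$ *tame* if each $f_d\in\Lambda[s]$ has degree at most $2d$. Tame series form a ring. Let $x^\rho$, with $\rho\in\frac12\mathbb Z$, be the product of the factors $x^{-\varepsilon/2}$ at the self-crossings of $K$ and $x^{\pm1/4}$ at its extrema.

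**Lemma 2.** *There is a tame series $f_\lambda$, independent of $\sigma$, such that*
$$\mathrm{wt}(\lambda,s)=x^{\rho+\eta}\,\hbar^r f_\lambda(s)\,\langle s|Gw_\lambda|s\rangle .$$
*Consequently there are $D_d\in\mathcal W$ of order at most $2d$, independent of $\sigma$, with*
$$\sum_{\lambda,s}t^s\,\mathrm{wt}(\lambda,s)=x^{\rho+\eta}\sum_{d\ge0}\hbar^d\,\tau_\sigma(D_d),\qquad x^\eta D_0=\prod_C\chi_{m_C}(x^{\ell_C}).\tag{6}$$

*Proof.* All spins are affine functions of $s$, and $q$ raised to a quadratic polynomial in $s$ is tame. Next let $f(y)=\exp\sum_{d\ge1}c_dy^d$ with $c_d\in\Lambda$. Let $S_d$ be a polynomial of degree $d+1\le2d$ with $S_d(l)-S_d(l-1)=l^d$. Then
$$\prod_{l=a+1}^bf(l\hbar)=\exp\sum_{d\ge1}c_d\,\hbar^d\,\bigl(S_d(b)-S_d(a)\bigr)$$
for **all** integers $a,b$, whatever their signs. This is tame when $a$ and $b$ are affine in $s$. We apply it to
$$\prod_{l=j+1}^{j'}\Bigl(1-\frac{q^l}x\Bigr)=\Bigl(1-\frac1x\Bigr)^k\prod_{l=j+1}^{j'}\frac{x-e^{l\hbar}}{x-1},\qquad \begin{bmatrix}i\\ i'\end{bmatrix}_q=\binom i{i'}\frac{E(i)}{E(i')E(k)},$$
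where $E(b)=\prod_{l=1}^b\frac{e^{l\hbar}-1}{l\hbar}$. When the under-strand belongs to $L$, the product in (1) is instead a fixed element of $\hbar^k\mathbb Q[[\hbar]]$. Negative crossings are treated in the same way.

Only the powers of $x$ at the crossings of $K$ with $L$ remain. At such a crossing of sign $\varepsilon$ the power is
$$x^{\varepsilon\left(\frac{m_C-1}4-j-\frac k2\right)}\quad(K\text{ over }C),\qquad x^{\varepsilon\left(\frac{m_C-1}4+\frac k2\right)}\quad(C\text{ over }K).\tag{7}$$
These depend only on $\lambda$. For each of the two kinds the signs sum to $\ell_C$, and all the $k$'s together sum to $2r$. So the product of the powers (7) lies in $x^{\eta+\mathbb Z}$. This proves the first formula.

Define
$$\sum_d\hbar^dD_d=\sum_\lambda\hbar^r\,w_\lambda\,f_\lambda(z_0\partial_0,\dots,z_N\partial_N).$$
Each term of $D_d$ has order at most $r+2(d-r)\le2d$, and the first identity in (6) follows.

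Modulo $\hbar$, a choice $\lambda$ survives only if $k=0$ at every crossing involving $L$. It then has a constant spin $j_C$ on each $C$. By (7) it contributes $\prod_Cx^{\ell_C((m_C-1)/2-j_C)}$ to $x^\eta D_0$. Summing over the $j_C$ gives the stated product. ∎

## 5. Proof of the theorem

Column $0$ of $I-B$ is the relation $\xi_0=0$. The other columns are the abelianised Wirtinger relations
$$\xi_{\text{over,out}}=\xi_{\text{over,in}},\qquad \xi_{\text{under,out}}=\alpha\,\xi_{\text{under,in}}+(1-\alpha)\,\xi_{\text{over,in}} .$$
So $Q|_{t=1}=\pm x^e\Delta$ by (F3). Apply Lemma 1(a) to $D_d$ with $r=2d$, and put
$$R_d(x)=x^{\rho+\eta}\,\frac{\Pi_{D_d}}{Q^{2d+1}}\bigg|_{t=1}\ \in\ x^{\rho+\eta}\,\Delta^{-2d-1}\Lambda .$$
This function does not depend on $\sigma$.

Let $\mathbb K$ be one of the fields $\mathbb Q((x^{1/2}))$, $\mathbb Q((x^{-1/2}))$, or $\mathbb Q((u))$ with $x=e^u$. Call a series in $t$ *summable* if its coefficients tend to $0$ in $\mathbb K$. Summable series form a ring, and setting $t=1$ is a homomorphism from this ring to $\mathbb K$. Lemmas 1 and 2 therefore give:

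> **(∗)** If $\tau_\sigma(D_d)$ is summable, then the $\hbar^d$-coefficients of the weights of all states sum in $\mathbb K$ to $\omega_\sigma R_d$.

### Proof of (A)

Take $\sigma\equiv+$ and $x=e^u$, so that all weights lie in $\mathbb Q[[u,\hbar]]$. The spin on $K$ starts at $0$ and increases only where $K$ is the under-strand. If it ever reaches $n$ or more, then by (1) the weight contains a factor $1-(q^l/x)^{\pm1}$ for each $l=1,\dots,n$. Such a weight lies in the ideal $(u,\hbar)^n$ and vanishes at $u=n\hbar$.

Hence the state sum converges in $\mathbb Q[[u,\hbar]]$, and by (F1) its value at $u=n\hbar$ is $J_L(n)/[n]$. By (∗) it equals $Z_L:=\sum_dR_d\hbar^d$. In particular $R_d$ has no pole at $x=1$, so
$$P_d:=\Delta^{2d+1}R_d\in x^{\rho+\eta}\,\mathbb Q[x^{\pm1}].$$

An element of $\mathbb Q[[u,\hbar]]$ is determined by its values at $u=n\hbar$ for infinitely many $n$. So (F2) gives
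$$R_d(x)=R_d(x^{-1}).\tag{8}$$
By (6), $P_0=\pm x^{\rho-e}\prod_C\chi_{m_C}(x^{\ell_C})$, where the sign and the exponent do not depend on $L$. For $L=\emptyset$ we have $P_0(1)=1$, so the sign is $+$. Then (8) forces $\rho=e\in\mathbb Z$. ∎

### Proof of (B)

Choose a diagram and a datum $\sigma$ showing that $K$ is nice, and add $L$ to the diagram. Let $v$ be the valuation of $\mathbb K=\mathbb Q((x^{-1/2}))$, used also for series with coefficients in $\mathbb Z[q^{\pm1/4}]$.

The weight of a self-crossing of $K$ has the same valuation as its value at $q=1$. Every other local weight is a Laurent polynomial in $x^{1/4}$ whose exponents are bounded independently of the state. Hence, for all states,
$$v(\mathrm{wt})=v\bigl(\text{product of the factors (2)}\bigr)+O(1),\tag{9}$$
and the two sides are infinite together. The same holds for the valuation of $\mathbb Q((x^{1/2}))$.

*Making the ends positive.* If the ends are negative, rotate the diagram of $K$ by $\pi$ and reverse its orientation, which does not change $J_L(n)$. Replace $\sigma$ by $-\sigma$, each spin $s$ by $-1-s$, and $x$ by $x^{-1}$. At a self-crossing this sends
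$$(i,i',j,j')\mapsto(-1-i',\,-1-i,\,-1-j',\,-1-j).$$
It preserves $k$ and the type of the crossing, and it turns $\gamma^k\alpha^j$ into $(-\gamma/\alpha)^k\alpha^{1+j'}=\pm\alpha\cdot\gamma^k\alpha^j$. By (9), the new state sum for $L=\emptyset$ converges in powers of $x^{1/2}$. So we may assume that the ends are positive, with $\mathbb K$ one of the two fields $\mathbb Q((x^{\mp1/2}))$.

*Convergence.* By (9), niceness says that $\tau_\sigma(1)$ is summable. By Lemma 1, for $D$ of order at most $r$,
$$\tau_\sigma(D)=\pm\,\Pi_D\,\tau_\sigma(1)^{r+1}.$$
So $\tau_\sigma(D)$ is summable for every $D\in\mathcal W$. Taking $D=w_\lambda$ and using (9) again, we see that the state sum for $K\sqcup L$ converges in $\mathbb Z[q^{\pm1/4}]((x^{\mp1/2}))$. Each weight lies in this ring because its denominators $1-(q^l/x)^{\pm1}$ are units there.

*Integrality.* By (∗), substituting $q=e^\hbar$ into this integral series gives $\omega_\sigma Z_L$, expanded in $\mathbb K[[\hbar]]$. By (8), the expansions of $Z_L$ in $x^{1/2}$ and in $x^{-1/2}$ have the same coefficients. So these coefficients come from $\mathbb Z[q^{\pm1/4}]$. They do so uniquely, because $\mathbb Z[q^{\pm1/4}]\to\mathbb Q[[\hbar]]$ is injective.

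*Skein invariance.* Suppose $\sum_Lc_L(q)\,L=0$ in the skein module. Then $\sum_Lc_LJ_L(n)=0$ for every $n$. By (A), $\sum_Lc_LZ_L$ vanishes at $u=n\hbar$ for every $n$, so it is zero. Hence $\sum_Lc_L\widehat Z_L=0$. ∎

## 6. Supplement: surgery

In [P1], compatibility with surgery is derived from $3j$-symbols for Verma modules and a sliding relation for inverted crossings. Given the theorem, finite-dimensional fusion suffices, as in the classical proof of handle-slide invariance [Li, Tu].

Fix an integer $p\ne0$. For $\mathfrak s\in\frac12\mathbb Z/p\mathbb Z$, put
$$\mathcal L_{\mathfrak s}\Bigl(\sum_\nu c_\nu x^\nu\Bigr)=\sum_{\nu\equiv\mathfrak s}c_\nu\,q^{-\nu^2/p},$$
omitting the usual overall power of $q$. Say that $\mathcal L$ *converges* on the series if $\min\deg_qc_\nu-\nu^2/p\to\infty$.

**Proposition.** *Let $K$ be nice, and suppose that $\mathcal L$ converges on $\delta\widehat Z_L$ for every $L$. If $L'$ arises from $L$ by sliding a $V_2$-coloured component over the $p$-framed knot $K$, then*
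$$\mathcal L_{\mathfrak s+p/2}(\delta\widehat Z_{L'})=\mathcal L_{\mathfrak s}(\delta\widehat Z_L).$$
*Hence $L\mapsto(\mathcal L_{\mathfrak s}+\mathcal L_{\mathfrak s+p/2})(\delta\widehat Z_L)$ factors through $\mathrm{Sk}^{\mathrm{SL}_2}_q(S^3_p(K))$.*

*Proof.* Identities between the series $\widehat Z$ and their shifts $x\mapsto qx$ can be checked in $\mathbb Q[x^{\pm1/2},\Delta^{-1}][[\hbar]]$. It is therefore enough to check them at $x=q^n$ for $n\ge2$. There $\widehat Z_L=\delta_1J_L(n)$, where $\delta_n=q^{n/2}-q^{-n/2}$.

Isotope $L$ along the band of the slide until it runs parallel to a short arc of $K$. Then $L'$ runs along the complementary long arc instead, with $p$ full twists. Let $L''$ be $L$ with one full twist around the short arc.

Delete the parallel piece of $L$ and attach the two loose ends to $K$. Let $\Theta(n,m)$ be the value of this graph with the long arc coloured $V_n$ and the short arc coloured $V_m$. Normalise the vertices so that the theta graph has value $1$. A full twist acts on $V_{n\pm1}\subset V_n\otimes V_2$ by $\theta_\pm=q^{1/4\pm n/2}$. Fusing the parallel strands gives
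$$\begin{aligned}J_L(n)&=\sum_\pm[n\pm1]\,\Theta(n,n\pm1),\\ J_{L''}(n)&=\sum_\pm\theta_\pm\,[n\pm1]\,\Theta(n,n\pm1),\\ J_{L'}(n)&=\sum_\pm\theta_\pm^p\,[n\pm1]\,\Theta(n\pm1,n).\end{aligned}$$
By the first two formulas, the series $g_\pm=\pm(q^{-1/4}\widehat Z_{L''}-x^{\mp1/2}\widehat Z_L)$ take the values $\delta_n\delta_{n\pm1}\Theta(n,n\pm1)$ at $x=q^n$. With $(Ug)(x)=q^{p/4}x^{p/2}g(qx)$, it follows that
$$\delta\widehat Z_L=g_++g_-,\qquad \delta\widehat Z_{L'}=U^{-1}g_++Ug_- .$$
On monomials, $\mathcal L_{\mathfrak s+p/2}\circ U^{\pm1}=\mathcal L_{\mathfrak s}$. This proves the identity, provided that $\mathcal L$ converges on $g_\pm$.

To check this, take any $L$ and write $\widehat Z_L=\sum c_\nu x^\nu$. Adding a $V_2$-coloured longitude to $L$ multiplies $c_\nu$ by $y_\nu=q^\nu+q^{-\nu}$, because $V_n\otimes V_2=V_{n+1}\oplus V_{n-1}$. For these two links, the coefficients of $x^{\nu+1/2}$ in $\delta\widehat Z$ are $b=c_\nu-c_{\nu+1}$ and $b'=y_\nu c_\nu-y_{\nu+1}c_{\nu+1}$. We have
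$$(y_\nu-y_{\nu+1})\,c_\nu=b'-y_{\nu+1}b .$$
For $\nu\ge0$, the minimal $q$-degree of $c_\nu$ is therefore at least the smaller of those of $b$ and $b'$. So $\mathcal L$ converges on $x^{1/2}\widehat Z_L$, and hence on $x^{-1/2}\widehat Z_L$. It converges on $\widehat Z_L$ too, because $\nu^2+\frac14$ is the mean of $(\nu\pm\frac12)^2$. Thus it converges on $g_\pm$.

Finally, the skein module of $S^3_p(K)$ is the quotient of that of $S^3\setminus K$ by such slides [Pr, Proposition 2.2]. ∎

The Proposition differs from the wording of [P1, Theorem C] in two ways.

1. We assume convergence for every $L$, which is what is needed for the maps to be defined. In [P1] it is assumed only for $L=\emptyset$, and convergence for other links is not discussed. I do not prove that the one implies the other.
2. We record the shift of $\mathfrak s$ by $p/2$. For odd $p$, at most one of the two terms is nonzero for a given $L$, by the parity in (A). For even $p$, the shift is the order-two ambiguity of twisted spin$^c$ structures in [P1, §4.1], and it cannot be dropped. For example, let $K$ be the unknot, $p=-2$, and $L$ a trivial $V_2$-coloured circle. The values for $\mathfrak s=0$ and $\mathfrak s=1$ are $-2[2]$ and $2q^{1/2}[2]$, and a slide exchanges them.
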